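\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Carbery--Wright estimates for product measures without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
The Carbery--Wright inequality bounds the concentration of a polynomial of degree $d$ under a log-concave measure, with the optimal exponent $1/d$ and a constant independent of the dimension.  It is shown here that, for product measures, log-concavity may be replaced by upper bounds on the marginal densities.  If the polynomial is normalized by the Euclidean norm of its leading coefficients, then no moments are needed, and there is a version for completely arbitrary marginals.  This extends the linear theorems of Rogozin, Kesten, and Rudelson--Vershynin to every degree.
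\end{abstract}

The object of this paper is to determine how strongly a polynomial in many independent random variables can concentrate when each variable is known to be spread out.  For a real polynomial $P = \sum c_\alpha x^\alpha$ of degree $d \geq 1$ on $\R^n$, let
\[ [P] := \Big( \sum_{|\alpha| = d} c_\alpha^2 \Big)^{1/2}, \]
and let $X = (X_1,\ldots,X_n)$ have independent real coordinates.  The principal result is the following, in which $|E|$ is the Lebesgue measure of $E$.
\begin{theorem} \label{density}
Suppose that each $X_i$ has a density bounded by $K$.  Then for every Borel set $E \subset \R$,
\begin{equation} \Prob ( P(X) \in E ) \leq C_d K \left( \frac{|E|}{[P]} \right)^{1/d}, \label{mainineq} \end{equation}
where $C_d$ depends only on $d$.
\end{theorem}
In other words, $P(X)/[P]$ has a density whose norm in weak $L^{d/(d-1)}$ is bounded independently of $n$.  When $E$ is an interval, information about the variables at a single scale is enough.
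\begin{theorem} \label{onescale}
Let $t,p>0$, and suppose that $\Prob(X_i \in I) \leq p$ for every $i$ and every closed interval $I$ of length $t$.  Then $\Prob(P(X) \in I) \leq C_d \, p$ for every interval $I$ of length $t^d [P]$.
\end{theorem}
This is a stable form of the Schwartz--Zippel lemma: on a grid $A_1 \times \cdots \times A_n$ whose factors are $1$-separated sets of $m$ points, $|P| \leq [P]$ on a fraction $O_d(1/m)$ of the points.  Finally, if the densities decay, the lower-order terms of $P$ can be taken into account, which gives the Carbery--Wright inequality in its usual normalization.
\begin{theorem} \label{variance}
Suppose that each $X_i$ has a density bounded by $K (1+|t|)^{-2d^2-2}$.  Then for every $r>0$ and every Borel set $E \subset \R$,
\[ \Prob ( |P(X)| \leq r ) \leq \frac{C_{d,K} \, r^{1/d}}{(\E P(X)^2)^{1/2d}}, \qquad \Prob ( P(X) \in E ) \leq \frac{C_{d,K} |E|^{1/d}}{(\Var P(X))^{1/2d}}. \]
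\end{theorem}
The exponents in all three theorems are optimal, as $P = x_1^d$ shows.  In theorems \ref{density} and \ref{variance} they remain optimal for multilinear $P$, because suitable combinations of normalized elementary symmetric polynomials converge in law to the $d$-th power of a Gaussian.  No attempt is made to optimize the dependence of the constants on $d$.

For $d=1$, theorem \ref{density} follows from the work of Rogozin \cite{rogozin} and Ball \cite{ball}, and theorem \ref{onescale} is a form of Kesten's inequality \cite{kesten}; see Rudelson and Vershynin \cite{rv} for both.  For higher degrees and log-concave measures, the basic inequality is due to Carbery and Wright \cite{cw} and to Nazarov, Sodin, and Volberg \cite{nsv}.  Kosov \cite{kosov2018} extended it to Borel sets, and Kosov and Zhukova \cite{kz} to polynomial mappings.  The closest predecessor of theorem \ref{density} is the result of Glazer and Mikulincer \cite{gm}, who proved a lower bound for the variance in terms of $[P]$ for general identically distributed variables, and deduced \eqref{mainineq} for intervals when the common law is log-concave.

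Without log-concavity, one could have the right exponent or the right normalization.  Differentiating along a single monomial, as in Carbery, Christ, and Wright \cite{ccw} and, for bounded densities, Kosov \cite[section 3]{kosov2026}, gives \eqref{mainineq} with the largest leading coefficient in place of $[P]$.  For $(x_1 + \cdots + x_n)^d$ this loses a factor of order $\sqrt n$.  Herry, Malicet, and Poly \cite[proposition 2.12]{hmp} proved a dimension-free power bound for multilinear polynomials in identically distributed variables with three moments, and raised the problem of finding the optimal exponent in such generalizations of the Carbery--Wright inequality.  Theorems \ref{density} and \ref{variance} determine it for bounded densities (in the variance normalization, under the stated decay).  If only $\Prob(X_i \in I) \leq K|I|^\theta$ is known, theorem \ref{onescale} gives the exponent $\theta/d$.  This is optimal among all polynomials, but it is not claimed to be optimal among multilinear ones when $\theta<1$.  Related recent work includes that of Abakumov, Friedland, and Yomdin \cite{afy} on block-structured multi-affine polynomials and that of Grebennikov \cite{greb} on the polynomial Littlewood--Offord problem.

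The proof lowers the degree by one differentiation at a time, and it builds on two earlier results.  The first is Gressman's observation \cite{gressman} that, for a measure on the line, a polynomial and its derivatives are controlled by its average size on a large set which does not depend on the polynomial.  The second is the asymptotic Gotsman--Linial conjecture, proved by OpenAI \cite{openai} after Kane \cite{kane2014} had obtained it up to logarithms.  Proofs of both are included in the forms required.

\section{Estimation of derivatives on sublevel sets}

Some notation is needed first.  The integer $d$ is fixed, and $\mu = \mu_1 \otimes \cdots \otimes \mu_n$ is a product probability measure such that, for some $p \geq 0$,
\begin{equation} \mu_i(I) \leq |I| + p \quad \mbox{for every $i$ and every closed interval $I$.} \label{hyp} \end{equation}
When $p = 0$ this says that the densities are at most $1$, and $1/p$ is read as $\infty$.  An $i$-line is a line parallel to the $i$-th axis; it carries the measure $\mu_i$.  For a Borel set $A$, the shadow $\sigma_i(A)$ is the $\mu$-measure of the union of the $i$-lines meeting $A$ (this union is analytic, hence measurable).  A slab is a set $\{ |L| \leq 1 \}$ with $L$ affine; in particular $\R^n$ is a slab.  In this section, implicit constants depend only on $d$ and on the parameter $\tau$ below.

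The goal of the section is an inequality of Markov type in which the bounds for the $n$ partial derivatives are square summable.
\begin{theorem} \label{markov}
Let $0 < \tau < 1$, let $N := \lceil 16(d+1)/\tau \rceil$, and suppose $p \leq 1/2N$.  Let $S$ be a Borel subset of a slab $H$, with $\mu(S) \leq \delta$ and $\mu(H) \leq \eta$, where $0 < \delta \leq \min\{1,\eta\}$.  Let $Q$ have degree at most $d$, and assume either that
\begin{enumerate}
\item[(A)] $|Q| \leq 1$ on $S$, or that
\item[(B)] $p = 0$ and $Q(S)$ is contained in a Borel set $E$ with $|E| \leq 1$.
\end{enumerate}
Then there are numbers $\lambda_1,\ldots,\lambda_n \geq 0$ such that
\begin{equation} \sum_i \lambda_i^2 \lesssim \delta^{-2} \log (2\eta/\delta) \label{ltwo} \end{equation}
and $\mu \{ x \in S : \lambda_i < |\partial_i Q(x)| \leq 1/p \} \leq 5 \tau \delta$ for every $i$.
\end{theorem}
With $H = \R^n$, this would give the main theorems up to powers of $\log(1/\delta)$.  The slab is there to remove that loss.

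\subsection{Polynomials of one variable}

The next proposition is a variant of theorem 1 and proposition 3 of \cite{gressman}.  The integral is replaced by a quantile, since $\mu_i$ need not have any moments.
\begin{proposition} \label{onedim}
With $N$ and $p$ as in theorem \ref{markov}, there is a Borel set $O_i \subset \R$ with $\mu_i(O_i) \leq \tau/4$ such that every $s \notin O_i$ has the following properties.  Each of $(-\infty,s]$ and $[s,\infty)$ has measure at least $1/2N$, and for every polynomial $q$ of degree at most $d$,
\begin{equation} \mu_i \{ y : |q(s)| + |q'(s)| \leq C_0 |q(y)| \} \geq \frac{1}{2N}, \qquad C_0 := 5 d^2 (d+1) N. \label{quantile} \end{equation}
\end{proposition}
\begin{proof}
Let $\xi$ be the quantile function of $\mu_i$, and for $0 < u < 1/N$ let $A_u := \{ \xi(u + j/N) : 0 \leq j < N \}$.  By \eqref{hyp}, consecutive points of $A_u$ are at least $1/N - p \geq 1/2N$ apart.  They cut $\R$ into $N+1$ closed intervals, each of measure at most $1/N + 2p \leq 2/N$.

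Choose $d+1$ points of $A_u$ whose Vandermonde determinant has maximal modulus.  Their Lagrange polynomials $\ell_0,\ldots,\ell_d$ are bounded by $1$ on $A_u$.  Hence $\{ \sum \ell_k^2 \leq d+1 \}$ contains $A_u$, and on this set $|q| \leq (d+1) \max_{A_u} |q|$.  The set has at most $d$ components, so it contains all but $d-1$ of the bounded intervals.  Apply Markov's inequality $\max_I |q'| \leq 2 d^2 |I|^{-1} \max_I |q|$ on those which it contains.  It follows that every $s$ outside a set of measure at most $2(d+1)/N$ satisfies
\[ \min A_u \leq s \leq \max A_u \quad \mbox{and} \quad |q(s)| + |q'(s)| \leq C_0 \max_{A_u} |q| \ \mbox{ for all } q. \]
Let $O_i$ consist of those $s$ for which this fails for more than half of the values of $u$.  Then $\mu_i(O_i) \leq 4(d+1)/N \leq \tau/4$.  The conclusions follow because a set which meets $A_u$ for half of the values of $u$ has measure at least $1/2N$.
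\end{proof}

\subsection{Estimates on the discrete cube}

Let $z$ be uniform on $\{-1,1\}^n$, and let $z^i$ be $z$ with its $i$-th sign changed.  Given a positive integer $k$, let $T$ be an independent random set containing each index independently with probability $1/k$.  Let $Z$ be the subcube through $z$ whose free coordinates are those in $T$, and let $z'$ be a uniform point of $Z$.  Note that $z'$ is uniform on the cube and independent of $T$.

The first inequality below is the theorem of \cite{openai}, and no originality is claimed for its proof.  The second follows from it by an argument of Peres \cite{peres}.
\begin{proposition} \label{gl}
If $g$ has degree at most $D$ and $f$ is the indicator of $\{g > 0\}$, then
\[ \sum_i \Prob( f(z) \neq f(z^i) ) \leq 8 D \sqrt{n} \quad \mbox{and} \quad \Prob( f(z) \neq f(z') ) \leq 8 D / \sqrt{k}. \]
\end{proposition}
\begin{proof}
After subtracting a small constant, $g$ has no zeros on the cube.  Let $V_l$ be $|g|^{1/2}$ times the space of polynomials of degree at most $l$, and let $M$ be the symmetric matrix equal to $l - n/2$ on $V_l \ominus V_{l-1}$.  Then $\sum M_{uv}^2 = 2^n n/4$.  Multiplication by $z_j$ is symmetric and maps $V_l$ into $V_{l+1}$, so $e^{\mathrm{i}tM} z_j e^{-\mathrm{i}tM}$ is a trigonometric polynomial of degree one.  Bernstein's inequality gives $\| [M,z_j] \| \leq 1$.  Consequently $|M_{uv}| \leq 1/2$ for $u \neq v$, and $\sum M_{uv}^2 \operatorname{dist}(u,v) \leq 2^n n/4$ for the Hamming distance.

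Let $h$ be multiplication by $z_1 \cdots z_n \sgn g$, so that $h V_l \perp V_m$ when $l + m < n - D$.  Let $\Pi_a$ be the spectral projections of $M$, and give the pair $(a,b)$ the law $2^{-n} \operatorname{tr} (\Pi_a h \Pi_{-b} h)$.  Both $a$ and $b$ are centered binomial variables, and $b \leq a + D$.  With $\phi(t) := t|t|$,
\[ \E (a-b)^2 \leq 2 \E |\phi(a) - \phi(b)| = 4 \E (\phi(b) - \phi(a))_+ \leq 4 D \, \E (|a|+|b|) \leq 4 D \sqrt n. \]
The left side is $2^{-n} \| M + hMh \|_{HS}^2$.  Therefore the sum $\Sigma$ of $M_{uv}^2$ over pairs with $h(u) = h(v)$ is at most $2^n D \sqrt n$.  These pairs include the diagonal and the edges on which $f$ changes, so
\[ \frac{2^n n}{4} \leq \sum M_{uv}^2 (2 - \operatorname{dist}(u,v)) \leq 2 \Sigma + \frac14 \# \{ (u,i) : f(u) = f(u^i) \}. \]
This is the first inequality.  For the second, take two independent uniform points and color the indices at random with $k$ colors.  For each color, let a new sign decide which of the two points supplies the coordinates of that color.  Changing one of these $k$ signs at random produces a pair distributed as $(z,z')$, and the first inequality applies in the $k$ new signs.
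\end{proof}

What is needed below is control of the relative changes of $g$, and not only of its changes of sign.  Let $\rho(a,b) := \min \{ 1, (a-b)^2/a^2 \}$, with $\rho(0,0) := 0$ and $\rho(0,b) := 1$ for $b \neq 0$.  The next estimate is a discrete counterpart of Kane's strong anti-concentration inequality for Gaussian polynomials \cite{kane2011}.
\begin{proposition} \label{relative}
If $g$ has degree at most $d$ and $s_g(z) := \sum_i \rho(g(z),g(z^i))$, then $\Prob ( s_g \geq u ) \lesssim u^{-1/2}$ for all $u>0$.
\end{proposition}
\begin{proof}
Let $\kappa := 9^{-d}/8$, $b := 8d/\kappa$ and $\beta := (\kappa/16)^2$, and define
\[ G_T(z) := \sum_{i \in T} (g(z) - g(z^i))^2, \quad Y_T(z) := \sum_{i \in T} \rho(g(z),g(z^i)), \]
and $D_T := \{ G_T > b g^2 \}$.  Bonami's inequality $\E g^4 \leq 9^d (\E g^2)^2$ (see \cite[chapter 9]{od}) and the Paley--Zygmund inequality show that $g^2 \geq \frac12 \E_Z g^2$ on a fraction at least $2\kappa$ of $Z$.  Since $\E_Z G_T \leq 4 d \, \E_Z g^2$, a fraction at least $\kappa$ of $Z$ lies outside $D_T$.

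Let $\psi(z) := \Prob_T(z \notin D_T)$.  This is an average of indicators of sets defined by polynomials of degree at most $2d$, so $\E |\psi(z) - \psi(z')| \leq 16 d/\sqrt k$ by proposition \ref{gl}.  Splitting according to whether $\psi(z') \leq 2\beta$, and using the independence of $z'$ and $T$, one obtains
\[ \kappa \, \Prob(\psi \leq \beta) \leq \Prob ( \psi(z) \leq \beta, \ z' \notin D_T ) \leq \frac{16 d}{\beta \sqrt k} + 2 \beta \, \Prob (\psi \leq 2 \beta). \]
For fixed $z$, the variable $Y_T$ has mean $s_g/k$ and variance at most $s_g/k$.  If $z \notin D_T$ then $Y_T \leq b$, so by Chebyshev's inequality $s_g \geq 4k/\beta$ implies $\psi \leq \beta$.  If $z \in D_T$ then $Y_T \geq 1$, so $\psi \leq 2\beta$ implies $s_g \geq k/2$.  Thus $F(u) := \Prob(s_g \geq u)$ satisfies
\[ \kappa F(4k/\beta) \leq \frac{16 d}{\beta \sqrt k} + 2 \beta F(k/2) \qquad (k = 1,2,\ldots). \]
The quantity $\Gamma := \sup_u \sqrt u F(u)$ is finite because $s_g \leq n$.  For $u \geq 4/\beta$, the choice $k = \lfloor \beta u/4 \rfloor \geq \beta u/8$ gives $\sqrt u F(u) \leq C_d + 8 \kappa^{-1} \sqrt\beta \, \Gamma = C_d + \Gamma/2$.  The same bound is trivial for smaller $u$, and so $\Gamma \leq 2 C_d$.
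\end{proof}

The last proposition of this subsection is used only in case (B).
\begin{proposition} \label{pivotal}
Given $g$ of degree at most $d$ and given $k$, there are subsets ${\cal E}_i$ of the cube with $\Prob({\cal E}_i) \lesssim k^{-1/2}$ and the following property.  If $t \in \R$, if $f$ is the indicator of $\{g > t\}$, and if $0 \leq a_i \leq k^{-1/2}$ and $\sum a_i^2 \leq 1$, then
\begin{equation} \sum_i a_i \, \Prob ( z \notin {\cal E}_i, \ f(z) \neq f(z^i) ) \lesssim 1. \label{piv} \end{equation}
\end{proposition}
\begin{proof}
Let $v(g) := \Var_Z g / \E_Z g^2$, with $0/0 := 0$.  One has $\E_Z G_T \geq 4 \Var_Z g$, and $\E_Z G_T^2 \leq 9^d (\E_Z G_T)^2$ by the inequalities of Minkowski and Bonami.  Hence, on a fraction at least $\kappa$ of $Z$, both $G_T \geq \Var_Z g$ and $g^2 \leq \kappa^{-1} \E_Z g^2$.  At such points $\min\{1,Y_T\} \geq \kappa v(g)$.  Proposition \ref{relative} now gives, for every $g$ of degree at most $d$,
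\begin{equation} \E \, v(g) \lesssim \E \min \{ 1, Y_T \} \leq \E \min \{ 1, s_g/k \} \lesssim k^{-1/2}. \label{restrict} \end{equation}

Let $g_i := z_i (g(z) - g(z^i))$, which does not depend on $z_i$.  By Chebyshev's inequality on $Z$, the event $|g_i(z)| < \frac14 \| g_i \|_{L^2(Z)}$ has probability at most $16 \, \E v(g_i) \lesssim k^{-1/2}$.  Let ${\cal E}_i$ be the set of $z$ for which its conditional probability exceeds $1/4$.  The event is not affected by whether $i \in T$.  So for each $z \notin {\cal E}_i$, with probability at least $1/2k$ one has simultaneously
\[ i \in T, \qquad |g_i(z)| \geq \tfrac14 \| g_i \|_{L^2(Z)}, \qquad \sum_{j \in T} a_j^2 \leq 5/k. \]

On $Z$, let $\gamma_i := g_i / \|g_i\|_{L^2(Z)}$ and $\Phi := \sum_{i \in T} a_i z_i \gamma_i$.  Then $\E_Z \Phi = 0$.  Each character occurs in at most $d$ terms of the sum, so $\E_Z \Phi^2 \leq d \sum_{i \in T} a_i^2$.  Since $f$ is a nondecreasing function of $g$,
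\[ \frac12 \sum_{i \in T} a_i \E_Z \big[ |\gamma_i| \, 1_{f(z) \neq f(z^i)} \big] = \E_Z [f \Phi] \leq \Big( d \sum_{i \in T} a_i^2 \Big)^{1/2} (\Var_Z f)^{1/2}. \]
Take expectations on the event $\sum_{T} a_j^2 \leq 5/k$.  It follows that the left side of \eqref{piv} is at most $16 \sqrt{5dk} \, \E (\Var_Z f)^{1/2}$.  Finally, $f$ is constant on the part of $Z$ where $|g - \E_Z g| < |\E_Z g - t|$, so the fourth moment bound gives $\Var_Z f \lesssim v(g-t)^2$.  An application of \eqref{restrict} to $g-t$ completes the proof.
\end{proof}

\subsection{The proof of theorem \ref{markov}}

Let $x$ and $y$ be independent samples from $\mu$, and let $x^i$ be $x$ with $x_i$ replaced by $y_i$.  They can be generated from two independent samples $x^+, x^-$ and a uniform $z$ by setting $x_i := x_i^{z_i}$ and $y_i := x_i^{-z_i}$.  Given $x^\pm$, the function $g(z) := Q(x)$ has degree at most $d$, and $g(z^i) = Q(x^i)$.  Thus, for any polynomial $Q$ of degree at most $d$ and any set $J$ of indices, proposition \ref{gl} gives
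\begin{equation} \sum_{i \in J} \Prob \big( 1_{Q(x) > 0} \neq 1_{Q(x^i) > 0} \big) \leq 8 d \, (\# J)^{1/2}. \label{glmu} \end{equation}
Similarly, $\rho_i(x) := \E_y \, \rho(Q(x),Q(x^i))$ satisfies
\begin{equation} \mu \Big\{ \sum_i \rho_i \geq u \Big\} \lesssim u^{-1/2}. \label{relmu} \end{equation}
Indeed, given $x$, the variables $\rho(Q(x),Q(x^i))$ are independent and lie in $[0,1]$.  If the mean of their sum is at least $u \geq 8$, then the sum is at least $u/2$ with probability at least $1/2$, and proposition \ref{relative} applies.

Next, for $A \subset S$ and $\lambda > 0$,
\begin{equation} \mu \{ x \in A : \lambda < |\partial_i Q| \leq 1/p \} \lesssim \sigma_i(A)/\lambda. \label{shadow} \end{equation}
In case (A), one may assume $p < 1/\lambda$.  On each $i$-line the set is then covered by $O(d)$ intervals of length at most $2/\lambda$, and \eqref{hyp} applies.  In case (B), changing variables on each line gives the stronger inequality
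\begin{equation} \mu \{ x \in A : |\partial_i Q| > \lambda \} \leq \frac{d}{\lambda} \int_E \sigma_i ( A \cap \{ Q = t \} ) \, dt. \label{coarea} \end{equation}

Write $\Lambda := \log(2\eta/\delta)$.  Call a family $A_1,\ldots,A_n$ of subsets of $S$ controlled if there are $\lambda_i$ satisfying \eqref{ltwo} for which $\mu \{ x \in A_i : \lambda_i < |\partial_i Q| \leq 1/p \} \leq \tau \delta$.  It suffices to find five controlled families whose $i$-th members cover $S \cap \{ \partial_i Q \neq 0\}$ for each $i$.  An index with $\mu(A_i) \leq \tau\delta$ may be given $\lambda_i = 0$.  By \eqref{shadow}, a family is therefore controlled whenever the sum of $\sigma_i(A_i)^2$ over the other indices is $O(\Lambda)$.

\medskip
\noindent {\it Step 1: the exceptional sets $O_i$.}  Let $A_i := S \cap \{ x_i \in O_i \}$.  For a set $J$ of $m$ indices, let $U_J$ be the set of $x$ such that $x_j \in O_j$ for more than $\tau m$ indices $j \in J$.  Then $\sum_{i \in J} \mu(A_i \setminus U_J) \leq \tau m \delta$, so some $i \in J$ has $\mu(A_i \setminus U_J) \leq \tau \delta$.  On an $i$-line meeting $U_J$, more than $\tau m - 1$ of the other coordinates in $J$ are exceptional, while the expected number is at most $\tau m/4$.  Chebyshev's inequality gives $\sigma_i(U_J) \lesssim 1/m$.  Start with all the indices, remove this $i$, and repeat.  Since $\sum m^{-2}$ converges, this splits $(A_i)$ into two controlled families.

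\medskip
\noindent {\it Step 2: lines on which a polynomial is steep.}  For an arbitrary polynomial $Q$ of degree at most $d$, let
\[ W_i(Q) := \{ x \in H : x_i \notin O_i, \ |Q(x)| < |\partial_i Q(x)| \}, \qquad \omega_i := \sigma_i(W_i(Q)). \]
The claim is that, for every $u > 0$,
\begin{equation} \sum_{i \, : \, \omega_i > u} \omega_i^2 \lesssim \log (2 + \eta/u). \label{steep} \end{equation}
Consider an $i$-line meeting $W_i(Q)$ at the coordinate $s$.  Let $q$ be the restriction of $Q$, and let $s'$ be any point of the line.  By \eqref{quantile} for $q - q(s')$,
\[ C_0 |q(y) - q(s')| \geq |q(s) - q(s')| + |q'(s)| > |q(s')| \]
for a set of $y$ of measure at least $1/2N$.  Hence $\rho_i \gtrsim 1$ on the whole line.  Integrating \eqref{relmu} over $0<u<\# J$ gives $\sum_{i \in J} \omega_i \lesssim (\# J)^{1/2}$ for every $J$.  So the $m$-th largest of the $\omega_i$ is $O(m^{-1/2})$.

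A second bound comes from the slab $H = \{ |L| \leq 1 \}$.  Let $f$ be the indicator of $\{ L > 1 \}$, let $I_i := \Prob(f(x) \neq f(x^i))$, and let $\chi_i(x) := \E_y \sgn (x_i - y_i)$, with $\sgn 0 = 0$.  As $f$ is monotone in each variable, $I_i = 2 |\int f \chi_i \, d\mu|$.  The $\chi_i$ are orthogonal, have mean zero and are bounded by $1$, so $\sum I_i^2 \leq 1$.  Now on a line meeting $W_i(Q)$, proposition \ref{onedim} shows that either $H$ has measure at least $1/4N$, or both $\{L > 1\}$ and $\{ L < -1 \}$ do.  Therefore $\omega_i \leq 4 N \eta + 8 N^2 I_i$.  Together, the two bounds show that the left side of \eqref{steep} is at most a constant times
\[ \sum_i I_i^2 + \sum_{1 \leq m \lesssim u^{-2}} \min \{ m^{-1}, \eta^2 \}, \]
which proves the claim.

\medskip
\noindent {\it Step 3: case (A).}  The points of $S$ with $x_i \notin O_i$ and $|\partial_i Q| > 1$ lie in $W_i(Q)$.  They form a controlled family by \eqref{steep} with $u = \tau\delta$.  It remains to treat $A_i := \{ x \in S : x_i \notin O_i, \ |\partial_i Q| \leq 1 \}$.  Since $|Q| \leq 1$ there, \eqref{quantile} applied to $q - q(x_i)$ shows that $|\partial_i Q|^2 \lesssim \rho_i$ on $A_i$.  By \eqref{relmu}, $\sum \rho_i \lesssim \delta^{-2}$ outside a set $U$ of measure at most $\tau\delta/2$.  The numbers
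\[ \lambda_i^2 := \frac{2}{\tau\delta} \int_{A_i \setminus U} |\partial_i Q|^2 d \mu \]
have sum $O(\delta^{-2})$, and Chebyshev's inequality shows that they control $(A_i)$.

\medskip
\noindent {\it Step 4: case (B).}  Indices with $\partial_i Q \equiv 0$ may be ignored.  For the others, $Q$ is nonconstant on almost every $i$-line, and on such a line $R_i(x) := \Prob_y (Q(x^i) < Q(x))$ is uniformly distributed in $[0,1]$.  Call $x$ $i$-extreme if $R_i(x) \notin (\tau/8, 1 - \tau/8)$.  Let $J$ be the set of $i$ for which the $i$-extreme points of $S$ have measure greater than $\tau\delta$.  The first task is to show that $\# J \lesssim \delta^{-2}$.

Choose $\phi : [0,1] \to [0,1]$ with Lipschitz constant $O(1)$, equal to $1$ outside $(\tau/8,1-\tau/8)$, and with $\int \phi \leq \tau/2$.  Let $h_i := \phi(R_i) - \int \phi$, and let $\E_j$ denote integration in $x_j$, so that $\E_i h_i = 0$.  The function $R_i$ is an average of indicators of sets defined by polynomials of degree at most $d$.  Hence \eqref{glmu} gives $\sum_{j \in J} \| h_i - \E_j h_i \|_2^2 \lesssim (\# J)^{1/2}$, and
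\[ \Big\| \sum_{i \in J} h_i \Big\|_2^2 = \sum_{i,j \in J} \langle h_i - \E_j h_i, \, h_j - \E_i h_j \rangle \lesssim (\# J)^{3/2}. \]
But $\int_S h_i \, d\mu \geq \tau\delta/2$ for $i \in J$.  By Cauchy--Schwarz, $\delta \, \# J \lesssim \delta^{1/2} (\# J)^{3/4}$, as required.

Next apply proposition \ref{pivotal} for each fixed $x^\pm$, and regard the ${\cal E}_i$ as events.  Call an $i$-line unstable if the conditional probability of ${\cal E}_i$, given that $x$ lies on the line, exceeds $\tau^2/128$.  One may choose $k$ comparable to $\delta^{-2}$ so that the unstable $i$-lines have total measure at most $\tau\delta$.  From $\{ x \in S : x_i \notin O_i, \ \partial_i Q \neq 0 \}$ remove the unstable $i$-lines and, if $i \notin J$, the $i$-extreme points.  The removed sets form two controlled families.  Let $A_i$ be what remains, and let $\sigma_i(t) := \sigma_i(A_i \cap \{Q = t\})$.  By \eqref{coarea} and Minkowski's inequality, $(A_i)$ is controlled provided that
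\[ \sum_i \sigma_i(t)^2 \lesssim \Lambda \quad \mbox{for every } t. \]

Since $A_i \cap \{ Q = t\} \subset W_i(Q-t)$, the indices with $\sigma_i(t) > k^{-1/2}$ contribute $O(\Lambda)$ by \eqref{steep}.  The other indices in $J$ contribute at most $\# J/k \lesssim 1$.  Let $\Sigma^2$ be the contribution of the indices still left.  For such an $i$, on any line meeting $A_i \cap \{Q = t\}$ both $\{Q > t\}$ and $\{ Q < t\}$ have measure at least $\tau/8$.  The line is not unstable, so
\[ \frac{\tau^2}{128} \, \sigma_i(t) \leq \Prob \big( {\cal E}_i^c \cap \{ Q(x) > t \geq Q(x^i) \} \big). \]
If $\Sigma \geq 1$, then \eqref{piv} applies with $a_i := \sigma_i(t)/\Sigma$ on these indices and $a_i := 0$ elsewhere.  Averaging over $x^\pm$ gives $\Sigma = \sum a_i \sigma_i(t) \lesssim 1$.  This proves theorem \ref{markov}. \qed

\section{Anti-concentration for product measures}

Theorems \ref{density}, \ref{onescale} and \ref{variance} will now be deduced from theorem \ref{markov}.  The first subsection differentiates $P$ in randomly chosen directions until it becomes affine, and uses the resulting affine functions to choose the slab.  The second recovers the lower-order terms.  From here on $\tau := 1/(60d)$, so that implicit constants depend only on $d$.

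\subsection{Random derivatives, slabs, and leading coefficients}

For a word $w = (i_1,\ldots,i_k)$ with $k \leq d$, write $\partial_w := \partial_{i_1} \cdots \partial_{i_k}$.  Given $P$ of degree at most $d$, let $B_w$ be the set of $x$ such that $|\partial_v P(x)| < p \, |\partial_i \partial_v P(x)|$ for some initial segment $(v,i)$ of $w$.  It is empty when $p = 0$.  In one variable, $|q(s)| < p |q'(s)|$ forces $s$ to lie within distance $dp$ of a complex root of $q$.  So \eqref{hyp} gives $\mu(B_w) \lesssim p$.

\begin{proposition} \label{iterate}
Suppose $p \leq 1/2N$.  Let $S$ be a Borel subset of a slab $H$, with $\mu(S) = \delta > 0$ and $\mu(H) \leq \eta$.  Suppose that $P/r$ satisfies (A) or (B) on $S$.  Let $\nu$ be any probability measure on words of length $k \leq d$, where $k \geq 1$ in case (B).  If $\Theta := C \delta^{-1} \log^{1/2} (2\eta/\delta)$ with $C = C(d)$ large, then the pairs $(x,w)$ with $x \in S \setminus B_w$ and
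\begin{equation} |\partial_w P(x)| > r \, \Theta^k \nu(w)^{1/2} \label{violate} \end{equation}
have $\mu \otimes \nu$-measure at most $\delta/10$.
\end{proposition}
\begin{proof}
The case $k=0$ is trivial.  For a shorter word $v$, let $\nu(v)$ be the probability that $w$ begins with $v$.  Each pair in question has a shortest nonempty initial segment $(v,i)$, of length $l$ say, which satisfies \eqref{violate} with $l$ in place of $k$.  Fix $l$, fix $v$ with $\nu(v) > 0$, and let
\[ Q := \frac{\partial_v P}{r \, \Theta^{l-1} \nu(v)^{1/2}}, \qquad \pi_i := \frac{\nu(v,i)}{\nu(v)}. \]
Apply theorem \ref{markov} to $Q$, on the set $S$ if $l = 1$ and on $S \cap \{ |Q| \leq 1 \}$ if $l > 1$.  The point $x$ belongs to this set and satisfies $\Theta \pi_i^{1/2} < |\partial_i Q(x)| \leq 1/p$.  The letters with $\lambda_i > \Theta \pi_i^{1/2}$ have total conditional probability at most $\Theta^{-2} \sum \lambda_i^2 \leq \tau$.  For every other letter, $x$ lies in a set of measure at most $5\tau\delta$.  Averaging over $v$ and summing over $l$ gives the bound $6 d \tau \delta = \delta/10$.
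\end{proof}

A first consequence is the linear estimate: if $L$ is affine and $|\nabla L| = 1$, then
\begin{equation} \mu \{ |L| \leq s \} \lesssim s + p. \label{linear} \end{equation}
To see this, take $P = L$, $S = H = \{ |L| \leq s\}$, $\eta = \delta$, $k = 1$ and $\nu(i) = (\partial_i L)^2$.  Unless $\delta \lesssim p$, some pair with $\nu(i)>0$ fails to satisfy \eqref{violate}, and then $1 \leq s \Theta \lesssim s/\delta$.

\begin{proof}[Proof of theorems \ref{density} and \ref{onescale}]
For theorem \ref{onescale}, replace $X$ by $pX/t$; for theorem \ref{density}, replace it by $KX$ and take $p = 0$.  In both cases \eqref{hyp} holds.  Let $S_0 := \{ |P| \leq r \}$ in the first case, and $S_0 := P^{-1}(E)$ with $r > |E|$ in the second.  Let $\delta_0 := \mu(S_0)$.  As $[P]$ is unchanged when a constant is added to $P$, it is enough to prove that
\begin{equation} [P] \lesssim r \delta_0^{-d} \quad \mbox{whenever } \delta_0 > C_1 p, \label{goal} \end{equation}
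where $C_1 = C_1(d)$ is large.  In particular, $p \leq 1/2N$ may be assumed.  Theorem \ref{density} for $d=1$ is contained in \eqref{linear}, so let $d \geq 2$ in the second case.

Let $m_d^2$ be the sum of $(\partial_w P)^2$ over words of length $d$; then $m_d \geq [P]$.  For words of length $d-1$, set
\[ \nu(w) := \frac{|\nabla \partial_w P|^2}{m_d^2}, \qquad L_w := \frac{\partial_w P}{|\nabla \partial_w P|}, \]
ignoring those with $\nu(w) = 0$.  Let $h(x)$ be the minimum of $1$ and the smallest $\nu$-median of $w \mapsto |L_w(x)|$.  Let $B$ be the set of $x$ with $\nu \{ w : x \in B_w \} > 1/4$.  Fubini's theorem and \eqref{linear} give $\mu(B) \lesssim p$ and $\mu \{ h \leq \epsilon \} \lesssim \epsilon + p$ for $\epsilon < 1$.  Take $\epsilon := c \delta_0$ with $c = c(d)$ small.  If $C_1$ is large, these two sets together have measure at most $\delta_0/2$.  Consequently there is a $j \geq 1$ such that, with $s := 2^j \epsilon$,
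\[ \mu \{ x \in S_0 \setminus B : s/2 < h(x) \leq s \} \geq \frac{\delta_0}{4 j^2}. \]
Note that $s < 2$.  If $s < 1$, averaging over $w$ produces a slab $H = \{ |L_w| \leq s \}$ containing at least half of this set.  If $s \geq 1$, let $H := \R^n$.  In either case let $S$ be the part of the set which lies in $H$, let $\delta := \mu(S)$, and let $\eta := \mu(H)$.  Then
\begin{equation} \delta \leq \eta \lesssim s, \qquad s/\delta \lesssim 2^j j^2, \qquad 1 \leq \Theta \lesssim j^3/\delta_0. \label{sizes} \end{equation}

For each $x \in S$, the words with $|L_w(x)| > s/2$ and $x \notin B_w$ have $\nu$-measure at least $1/4$.  By proposition \ref{iterate} with $k = d-1$, one such pair $(x,w)$ fails to satisfy \eqref{violate}.  Since $\partial_w P = m_d \, \nu(w)^{1/2} L_w$, it follows that
\begin{equation} m_d \leq 2 r \Theta^{d-1}/s \lesssim 2^{-j} j^{3d} \, r \delta_0^{-d}. \label{top} \end{equation}
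The factor $2^{-j} j^{3d}$ is bounded, and \eqref{goal} is proved.
\end{proof}

\subsection{Moments on slabs and terms of lower order}

The factor $2^{-j}$ in \eqref{top} has not been fully used, and it is what makes theorem \ref{variance} possible.  Assume the hypothesis of that theorem, rescaled so that \eqref{hyp} holds with $p = 0$, and allow constants to depend on $K$ as well.

For $k \leq d$, let $A_{i,k}$ be the Appell polynomials of $\mu_i$, defined by $A_{i,0} = 1$ and, for $k \geq 1$, by $A_{i,k}' = k A_{i,k-1}$ and $\int A_{i,k} \, d\mu_i = 0$.  Their coefficients are bounded.  By the decay hypothesis, $|A_{i,k}|^{2d}$ times the density of $\mu_i$ is uniformly bounded and has uniformly bounded integral.  Every $Q$ of degree at most $d$ has the expansion
\[ Q = \sum_\alpha b_\alpha \prod_i A_{i,\alpha_i}(x_i), \qquad b_\alpha = \frac{1}{\alpha!} \int \partial^\alpha Q \, d\mu. \]
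Thus $\sum b_\alpha^2$ is comparable to $\|Q\|_*^2 := \sum_w ( \int \partial_w Q \, d\mu )^2$, where the sum is over all words, including the empty one.

\begin{proposition} \label{moments}
Suppose that $H = \{ |L| \leq s \}$ with $L$ affine and $|\nabla L| = 1$, or that $H = \R^n$ and $s \geq 1$.  Then $\int_H |Q|^{2d} d\mu \lesssim s \|Q\|_*^{2d}$ for every $Q$ of degree at most $d$.
\end{proposition}
\begin{proof}
Grouping the terms of the expansion by their last variable gives
\[ Q - b_0 = \sum_i \sum_{k \geq 1} A_{i,k}(x_i) Q_{i,k}(x_1,\ldots,x_{i-1}), \]
which is a sum over $i$ of martingale differences.  By Burkholder's inequality, $\| Q - b_0 \|_{2d}^2 \lesssim \sum_{i,k} \| Q_{i,k} \|_{2d}^2$.  Induction on the degree of $Q$ then settles the case $H = \R^n$.

If $(\partial_i L)^2 \geq 1/(2d+2)$ for some $i$, write $Q = \sum_k A_{i,k}(x_i) Q_k$ with $Q_k$ independent of $x_i$.  Integrating first in $x_i$, over an interval of length $O(s)$, reduces matters to the previous case.  Otherwise the variables can be divided into $d+1$ groups, each carrying at least $1/(2d+2)$ of $\sum (\partial_i L)^2$.  Every term of the expansion misses some group.  Hence $Q = Q_0 + \cdots + Q_d$, where $Q_l$ does not involve the $l$-th group and $\|Q_l\|_* \leq \|Q\|_*$.  Now integrate $|Q_l|^{2d} 1_H$ first in the $l$-th group, using \eqref{linear}.
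\end{proof}

\begin{proof}[Proof of theorem \ref{variance}]
Let $m_k^2$ be the sum of $(\int \partial_w P \, d\mu)^2$ over words of length $k$.  By proposition \ref{moments},
\[ \E P(X)^2 \lesssim \sum_{k \geq 0} m_k^2, \qquad \Var P(X) \lesssim \sum_{k \geq 1} m_k^2. \]
For $d = 1$ the second assertion therefore follows from theorem \ref{density}.  In the other cases, keep $S_0$, $S$, $H$, $s$ and $j$ from the preceding subsection.  It suffices to prove $m_k \lesssim r \delta_0^{-d}$ for all $k \geq 0$ when $S_0 = \{|P| \leq r\}$, and for all $k \geq 1$ when $S_0 = P^{-1}(E)$.

Fix such a $k < d$, let $M := \max_{l > k} m_l$, and suppose that $m_k > 2 r \Theta^k$.  For words of length $k$, let
\[ \nu(w) := m_k^{-2} \Big( \int \partial_w P \, d\mu \Big)^2, \qquad Q_w := \partial_w P - \int \partial_w P \, d\mu. \]
Since $\sum_w \|Q_w\|_*^2 \leq d M^2$, the words with $\|Q_w\|_*^2 > 2 d M^2 \nu(w)$ have $\nu$-measure at most $1/2$.  By proposition \ref{iterate}, the words for which \eqref{violate} holds on more than half of $S$ have $\nu$-measure at most $1/5$.  Choose a word of neither kind with $\nu(w)>0$.  Then $|Q_w| \geq \frac12 m_k \nu(w)^{1/2}$ on half of $S$, and proposition \ref{moments} yields $\delta m_k^{2d} \lesssim s M^{2d}$.  Whether or not $m_k > 2r\Theta^k$, one has
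\[ m_k \lesssim r \Theta^k + (s/\delta)^{1/2d} \max_{l > k} m_l. \]
Iterate this inequality downward, starting from \eqref{top}.  Since $s < 2$, $\Theta \geq 1$ and $s/\delta \gtrsim 1$, the estimates \eqref{sizes} give
\[ m_k \lesssim (s/\delta)^{1/2} \, r \Theta^{d-1}/s \lesssim 2^{-j/2} j^{3d} \, r \delta_0^{-d} \lesssim r \delta_0^{-d}. \qedhere \]
\end{proof}

\end{document}
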